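# Consistent lifts of the Callan-Giddings-Harvey-Strominger model, and beyond, to Horndeski gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2-D model describes 4-D black holes only if its solutions satisfy the 4-D field equations. Existing derivations of the Callan-Giddings-Harvey-Strominger (CGHS) model from Horndeski gravity fix the radius of the sphere inside the action and thereby lose one equation. We compute this equation for the general Horndeski action and show that no Brans-Dicke-type theory that reduces to CGHS satisfies it. We then show that exactly one Horndeski theory contains all CGHS solutions, including those with conformal matter, without ghost or gradient instabilities outside the horizon. It is a scalar-Gauss-Bonnet theory with no free parameter except its normalization. We also lift every 2-D Horndeski theory with non-degenerate horizons and classify its lifts by one free function. Finally, we obtain the Hawking flux of a corrected CGHS model to all orders in the coupling.

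## I. Introduction

Black holes (BHs) evaporate [1], and the last stage of the process probes curvatures at which general relativity (GR) should receive corrections. Since much of the radiation is emitted in $s$-waves [2], 2-D models are the usual testing ground. The best known is the CGHS model [3],

$$
S_{\rm CGHS}=\int\frac{d^2x}{4\pi}\sqrt{-g}\,e^{-2\varphi}\left[\mathcal R+4(\nabla\varphi)^2+4\lambda^2\right],\tag{1}
$$

coupled to conformal scalars. It arises in the throat of extremal charged dilaton BHs [4], which requires a gauge field, and as a limit of GR in infinitely many dimensions [5].

Mandal, Parvez and Shankaranarayanan [6] obtained (1) from the 4-D Horndeski action [7] and used it to generate higher-derivative corrections. Shams Nejati and Vahidinia [8] extended this construction to general 2-D Horndeski actions, and Ref. [9] studied evaporation in the corrected models. In these works the radius of the sphere is made a function of the scalar before the action is varied. A solution of the resulting 2-D theory need not satisfy the angular components of the 4-D equations.

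A different route starts from pure metric theories. Borissova [10] showed that generic 2-D Horndeski theories arise from actions that are non-polynomial in the curvature and its derivatives (see also [11,12]). There the solutions do lift, but the 4-D equations are of second order only on special backgrounds, such as spherically symmetric ones.

We therefore ask: can the *solutions* of the CGHS model be solutions of a ghost-free 4-D scalar-tensor theory whose equations are of second order on every background? If so, which theory, and does the same hold for the corrected models?

Section II shows that the answer is yes and that the theory is unique. Section III classifies the lifts of a general 2-D Horndeski theory. Section IV computes the Hawking flux. The two longer calculations are in the appendices.

## II. 4-D gravity to CGHS

We start from $S=(16\pi^2)^{-1}\int d^4x\sqrt{-g^{(4)}}\,\mathcal L$, with

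$$
\mathcal L=G_2-G_3\Box\phi+G_4R-2G_{4Y}\Delta_2+G_5G^{\mu\nu}\phi_{\mu\nu}+\tfrac13G_{5Y}\Delta_3+\xi(\phi)\,\mathcal G .\tag{2}
$$

Here $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, $Y=\phi^\mu\phi_\mu$, and

$$
\Delta_2=(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu},\qquad 
\Delta_3=(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}+2\phi^\mu{}_\nu\phi^\nu{}_\rho\phi^\rho{}_\mu .
$$

The $G_i(\phi,Y)$ are smooth, and subscripts $\phi$ and $Y$ denote partial derivatives. The Gauss-Bonnet coupling $\xi\mathcal G$ is a Horndeski term whose $G_i$ contain $\ln Y$ [13], so we display it separately. By dropping total derivatives we set $G_3(\phi,0)=G_5(\phi,0)=0$ and ignore constants in $\xi$.

The ansatz is

$$
ds^2=g_{AB}dx^Adx^B+\rho(\phi)^2d\Omega^2,\qquad \phi=\phi(x^A),\tag{3}
$$

with $\rho>0$ arbitrary. The class (2) is closed under redefinitions of $\phi$ and under $\phi$-dependent conformal transformations [14]. We may thus identify $\phi$ with the dilaton and divide the metric by $\rho^2$. Space-time becomes the product of a unit sphere with the 2-D metric $\hat g=g/\rho^2$. Unless stated otherwise, $G_i$, $Y$, $\nabla$ and $\mathcal R$ now refer to this frame.

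Define

$$
\begin{aligned}
H&=G_4-2YG_{4Y}-\tfrac12YG_{5\phi}, & J&=YG_{5Y}-4\xi',\\
V&=2G_4+YG_{5\phi}-8Y\xi'', & \alpha&=G_2+YG_{3\phi}-2YG_{4\phi\phi}+V,\\
\beta&=G_{4\phi}+2YG_{4\phi Y}-YG_{3Y}-J ,
\end{aligned}\tag{4}
$$

together with the 2-D quantities

$$
e_1=\Box\phi,\qquad e_2=e_1^2-\phi_{AB}\phi^{AB},\qquad N_{AB}=e_1\hat g_{AB}-\phi_{AB},\qquad n=N^{AB}\phi_A\phi_B .
$$

Appendix A shows that the 4-D equations split into two parts. The first consists of the equations of the reduced action, namely its scalar equation and

$$
\beta N_{AB}-\tfrac12\alpha\,\hat g_{AB}+(\alpha_Y+\beta_\phi)\phi_A\phi_B=T_{AB},\tag{5}
$$

where $T_{AB}$ is a suitably normalized source. The pair $(\alpha,\beta)$ specifies the 2-D theory. The second part is the angular equation,

$$
\Theta\equiv H\mathcal R-2H_Ye_2-2(\beta+J)e_1+2\,\frac{\beta+J-H_\phi}{Y}\,n+\alpha-V=0 .\tag{6}
$$

We call the reduction *consistent in vacuum* if every 2-D vacuum solution satisfies (6). We call it *consistent with matter* if this also holds for every conserved traceless $T_{AB}$ with $T_{\pm\pm}\ge0$. In 4-D such a source is radial radiation, with no angular pressure.

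For CGHS we take $\phi=\Psi\equiv e^{-2\varphi}$ and write $\hat g=e^{2\sigma(\Psi)}\bar g$, where $\bar g=\Psi g$ and $e^{-2\sigma}=\Psi\rho^2$. The Lagrangian of (1) becomes $\Psi\mathcal R-2\sigma'Y+4\lambda^2e^{-2\sigma}$, so

$$
\alpha=4\lambda^2e^{-2\sigma}-2\sigma'Y,\qquad\beta=1 .\tag{7}
$$

The general solution with matter is [3]

$$
d\bar s^2=-dx^+dx^-,\qquad \Psi=-\lambda^2x^+x^-+\Psi_+(x^+)+\Psi_-(x^-),\qquad \Psi_\pm''=-T_{\pm\pm}.\tag{8}
$$

On all these solutions,

$$
e_1=4\lambda^2e^{-2\sigma},\qquad \mathcal R=-2(\sigma''Y+\sigma'e_1).\tag{9}
$$

The BH of mass $M$ has $\Psi_++\Psi_-=\Psi_h\equiv M/\lambda$.

Our first result involves the functions

$$
P(w)=w^2+2w-1,\qquad E(w)=E_0\,e^{\,w-2\arctan w},\qquad E_0>0 .
$$

**Theorem 1.**

(a) *No theory with $G_4=G_4(\phi)$ and $G_5=\xi=0$ reduces to CGHS consistently, even in vacuum. This holds for all $G_2$, $G_3$ and $\rho$.*

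(b) *Suppose that a theory (2) reduces to CGHS consistently with matter, and that its BH exteriors have no ghost or gradient instability. Then, up to a conformal transformation and a redefinition of the scalar, it is*

$$
\boxed{\;\mathcal L=E\left[(1+w)R+\frac{P^2}{w(1+w^2)}(\nabla w)^2+2w(w-1)\right]+\xi(w)\,\mathcal G,\qquad \frac{d\xi}{dw}=\frac{EP}{4w(1+w^2)}\;}\tag{10}
$$

*on the range $w>\sqrt2-1$.*

(c) *Conversely, for any $w_0\ge1$, every solution (8) gives an exact solution of (10) through*

$$
ds^2=\frac{g_{AB}dx^Adx^B}{\rho^2}+d\Omega^2,\qquad \Psi=\int_{w_0}^w\frac{EP}{w}\,dw,\qquad \rho^2=\frac{(1+w^2)E}{2\lambda^2\Psi}.\tag{11}
$$

*If $w_0$ is large enough, the BHs of all masses $M\ge0$ have no ghost or gradient instability outside the horizon, for any polarization and any direction of propagation.*

*Proof.* Assume consistency with matter. At a point of (8) we can vary $T_{++}$ and $T_{--}$ independently while keeping $\Psi$ and $\partial_\pm\Psi$ fixed. By (9), only $e_2$ and $n$ then change in (6). The scalar $e_2$ contains the product $T_{++}T_{--}$, whereas $n$ is affine in $T_{\pm\pm}$ and is non-constant when $\nabla\Psi\neq0$. Both coefficients must therefore vanish:

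$$
H=H(\Psi),\qquad J=H'-1 .
$$

Since $J$ does not depend on $Y$, we have $G_5=0$ and $4\xi'=1-H'$. The only smooth solution of $G_4-2YG_{4Y}=H(\Psi)$ is $G_4=H$. Then $\beta=1$ gives $G_3=0$, and (4) gives $G_2=\alpha-2H$. Hence

$$
\mathcal L=HR+\tfrac14(\Psi-H)\,\mathcal G-2\sigma'Y+4\lambda^2e^{-2\sigma}-2H .\tag{12}
$$

Introduce $p=H'$, $\tau=H\sigma'$ and $q=He^{2\sigma}/4\lambda^2$. For the theory (12), Eqs. (6) and (9) give

$$
\Theta=-2Y\left(H''+H\sigma''+\sigma'\right)-2e_1\left(p+\tau+q-\tfrac12\right).\tag{13}
$$

Consistency is equivalent to the vanishing of both brackets. Differentiating the second turns the first into $Hq'=\tau(1-p)$. On the other hand, $Hq'=q(p+2\tau)$ by the definition of $q$. The two conditions are thus algebraic in $p,q,\tau$:

$$
p+\tau+q=\tfrac12,\qquad q(p+2\tau)=\tau(1-p).
$$

Eliminating $p$ leaves the circle $q^2+\tau^2=\frac12(q-\tau)$. Where $q\ne0$ we parametrize it by $w=-\tau/q$:

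$$
q=\frac{1+w}{2(1+w^2)},\qquad \tau=-wq,\qquad p=\frac{w^2}{1+w^2}.\tag{14}
$$

This proves (a). Indeed, in that class $\beta=1$ forces $G_4'=1$ and $G_3=0$, so the theory is (12) with $p=1$. At fixed $\Psi$, the vacuum BHs cover an interval of $Y$, so both brackets in (13) must vanish. But (14) gives $p<1$.

For (b), stability requires $H>0$ (Appendix B), so $q>0$ and $w>-1$. Inserting (14) in $Hq'=\tau(1-p)$ gives

$$
P\,H\,w'=w(1+w).\tag{15}
$$

One solution is $w\equiv0$. Any other is monotonic and stays in one of the intervals $(-1,0)$, $(0,\sqrt2-1)$ and $(\sqrt2-1,\infty)$. For these solutions $d\ln H/dw=p/(Hw')$, which integrates to

$$
H=(1+w)E,\qquad \frac{d\Psi}{dw}=\frac{EP}{w},\qquad e^{-2\sigma}=\frac{(1+w^2)E}{2\lambda^2}.\tag{16}
$$

Conversely, the functions (16) reproduce (14), so they make $\Theta$ vanish. Substituting them in (12) gives (10) and (11).

Appendix B shows that $w\equiv0$ and the first two intervals violate the stability conditions. It also proves the stability statement in (c). ∎

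Several features of this result deserve comment.

First, part (a) covers the theories proposed earlier. In Ref. [6], $H=\Psi$ and $e^{2\sigma}\propto\Psi^{-3}$, so (13) becomes $4\lambda^2\rho^2=1$. Reference [8] discusses the consistency of its reduced equations, but for its CGHS example, Eq. (6.12) there, Eq. (13) becomes $2\lambda^2\rho^2=1$. Either relation freezes the dilaton, which (8) does not allow. The reduced actions in those papers are correct, but no CGHS solution solves the corresponding 4-D theories.

Second, the matter can be supplied by ordinary 4-D fields. A massless scalar minimally coupled to the product metric, and depending only on $x^+$ or only on $x^-$, solves the wave equation and has no angular pressure. A CGHS solution with $N_f$ scalars therefore lifts to a solution with $2N_f$ such fields. This includes BH formation by an arbitrary pulse.

Third, neither $\lambda$ nor $w_0$ appears in (10). They enter only the map (11), which covers the entire range $-\infty<\varphi<\infty$. The constant $E_0$ multiplies the whole action.

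Lastly, for large $w$ the first term of (10) approaches $we^w[R+(\nabla w)^2+2w]$, up to a constant factor. This is a string-frame action with a slowly varying potential. Outside the horizon, the Gauss-Bonnet term changes the principal part of the equations only at relative order $1/w$. It is thus a small correction, although part (a) shows that it cannot be dropped.

## III. Beyond the classical CGHS model

We now take an arbitrary 2-D Horndeski theory $(\alpha,\beta)$ with $\beta\neq0$. Set

$$
v=\frac\alpha\beta,\qquad b=\frac{\alpha_Y+\beta_\phi}{\beta},\qquad a=\frac v2-bY,\qquad D=\partial_\phi+v\,\partial_Y .
$$

In vacuum, (5) reads $\phi_{AB}=a\hat g_{AB}+b\phi_A\phi_B$. It follows that

$$
\nabla_AY=v\phi_A,\qquad e_1=a+\tfrac12v,\qquad e_2=av,\qquad n=aY,\qquad \mathcal R=2(ab-Da).\tag{17}
$$

The last relation comes from $\nabla^AN_{AB}=-\frac12\mathcal R\phi_B$. From now on $\mathcal R$ denotes this function of $(\phi,Y)$.

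As in the known Birkhoff theorem for these theories [10,16], each integral curve of $dY/d\phi=v$ gives a solution,

$$
ds^2=-f\,du^2+2\,du\,dx,\qquad \phi_{xx}=b\,\phi_x^2,\qquad f=Y/\phi_x^2 .\tag{18}
$$

Its horizon lies at $Y=0$ and is non-degenerate if $v\ne0$ there.

Let $\alpha$ and $\beta$ be smooth on an open set whose section at each $\phi$ in an interval $I$ is an interval containing $Y=0$. Assume $\beta\neq0$ on this set and $\alpha(\phi,0)\neq0$ on $I$. These assumptions do not depend on the choice of $\rho$, and they hold near any non-degenerate horizon at which $\beta\ne0$. Let $\mathcal U$ be the union of the integral curves that meet $Y=0$. It is the set of values of $(\phi,Y)$ taken by the BHs, both inside and outside the horizon.

**Theorem 2.** *For every choice of $\rho(\phi)$, such a 2-D theory is the reduction of a 4-D Horndeski theory on $\mathcal U$ that is consistent in vacuum. These lifts are in one-to-one correspondence with the smooth functions $H$ on $\mathcal U$ that obey*

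$$
vH_Y=\beta-2H_\phi+\frac{\mathcal R-2}{v}\,H\qquad\text{at }Y=0 .\tag{19}
$$

*Given $H$, all the couplings follow by quadratures.*

*Proof.* We begin with the geometry of $\mathcal U$. Since $v(\phi,0)$ has a fixed sign, each curve crosses $Y=0$ exactly once, at some $\phi=\eta$. Along the curve,

$$
\left.\frac{\partial Y}{\partial\eta}\right|_\phi=-v(\eta,0)\exp\!\int_\eta^\phi v_Y\,d\phi\neq0 .
$$

Hence $(\phi,\eta)$ are smooth coordinates on $\mathcal U$. In these coordinates $D=\partial_\phi|_\eta$ and $Y=(\phi-\eta)\nu$, with $\nu$ smooth and nowhere zero. A curve that starts between $Y=0$ and a curve of $\mathcal U$ cannot cross the latter, so it must also reach $Y=0$. The sections of $\mathcal U$ at fixed $\phi$ are therefore intervals.

Next we insert (17) in (6). The terms containing $\alpha$ and $\beta$ explicitly cancel, leaving $\Theta=H\mathcal R-2aDH-V-vJ$. By (18), every point of $\mathcal U$ is attained by a solution. Consistency is thus equivalent to

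$$
V=2F-vJ,\qquad F\equiv\tfrac12\mathcal RH-aDH .\tag{20}
$$

The definitions (4) also imply the identity

$$
H=\tfrac12V-YV_Y+YJ_\phi .\tag{21}
$$

Eliminating $V$ gives an ordinary differential equation along each curve:

$$
Y\,DJ+\left(Yv_Y-\tfrac12v\right)J=H-F+2YF_Y .\tag{22}
$$

To solve it, define

$$
\mu=|\nu|^{1/2}\exp\!\Big(-\!\int_\eta^\phi v_Y\,d\phi\Big),\qquad J=\mu j,\qquad \Sigma(\phi,\eta)=\frac{H-F+2YF_Y}{\mu\nu}.
$$

Equation (22) becomes $(\phi-\eta)Dj-\frac12j=\Sigma$. Its homogeneous solutions are proportional to $|\phi-\eta|^{1/2}$ on either side of the horizon, so there is at most one smooth solution. An integration by parts shows that

$$
j=-2\Sigma(\eta,\eta)+\int_0^1\frac{\Sigma\big(\eta+t(\phi-\eta),\eta\big)-\Sigma(\eta,\eta)}{t^{3/2}}\,dt\tag{23}
$$

is a solution. It is smooth, because the integrand is $t^{-1/2}$ times a smooth function. Thus $H$ determines $J$, and then $V$ through (20).

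Finally, we invert (4):

$$
\begin{aligned}
\xi'&=-\tfrac14J(\phi,0), & G_5&=\int_0^Y\frac{J-J(\phi,0)}{Y}\,dY,\\
G_4&=\tfrac12\left(V-YG_{5\phi}\right)+4Y\xi'', & G_3&=\int_0^Y\frac{G_{4\phi}+2YG_{4\phi Y}-\beta-J}{Y}\,dY,\\
G_2&=\alpha-V-YG_{3\phi}+2YG_{4\phi\phi}.
\end{aligned}\tag{24}
$$

By (21), these couplings reproduce the prescribed $H$. In particular, $G_4=H$ at $Y=0$. They are all smooth if and only if the numerator in $G_3$ vanishes at $Y=0$, that is, if $\beta+J=H_\phi$ there. At $Y=0$, Eq. (22) gives $J=2(F-H)/v$, and $a=v/2$. Substituting the expression for $F$ turns this condition into (19).

Admissible functions exist. Take $H=h(\phi)e^{\ell(\phi)Y}$ with any $h>0$, and solve (19) algebraically for $\ell$. ∎

We note three consequences.

First, $2H$ is the coefficient $\mathcal H$ in the graviton action of Ref. [17], and we have just seen that it can always be chosen positive. If $h'=\beta(\phi,0)$, then $J(\phi,0)=0$ and no separate Gauss-Bonnet term is needed.

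Second, the choice $\rho=\phi$ realizes the spherically symmetric vacuum equations of Ref. [16] in a second-order 4-D theory, on any range of radii where the hypotheses hold. The mass remains an integration constant. GR provides a check. With $\phi=r$ one has $\alpha=2Y+2r^2$, $\beta=2r$ and $\mathcal R=4-6Y/r^2$. Choosing $H=r^2$ gives $F=r^2$ and $J=0$. Then (24) returns $r^2R+6Y$, which is the Einstein-Hilbert Lagrangian in the product frame.

Third, the two corrected models of Ref. [6] have the Lagrangian

$$
e^{-2\varphi}\left[\mathcal R+4(\nabla\varphi)^2+4\lambda^2-c(\varphi)(\nabla\varphi)^4\right]\tag{25}
$$

in the metric $g$, with $c=c_0e^{2\varphi}$ for Model 1 and $c=c_0$ for Model 2. The correction changes $\alpha$ only at order $Y^2$, so it does not affect (19). The functions $H$ and $\rho$ of Theorem 1 therefore remain admissible for every $c_0$. Equations (20), (23) and (24) then give an exact lift of each model, which reduces to (10) at $c_0=0$.

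## IV. Impact on Hawking radiation

The $s$-wave of a scalar minimally coupled to the product metric is exactly a 2-D conformal field. In the Unruh state, $N_f$ such test fields carry the flux $N_f\kappa^2/48\pi$, where $\kappa$ is the surface gravity [18]. Since $\kappa$ is conformally invariant, we compute it in the metric $g$, with $\phi=\varphi$ and $Y=(\nabla\varphi)^2$. Equations (17) and (18) hold in any 2-D frame.

For (25), formula (A2) below gives

$$
v=-2\lambda^2+2Y+\tfrac12cY^2,\qquad b=cY .
$$

Consider Model 1 with $c_0>0$, which Ref. [6] integrated numerically. Put $z=\lambda\sqrt{c_0}\,e^{\varphi}$ and $Y=-2U_\varphi/(cU)$. The Riccati equation $dY/d\varphi=v$ becomes $U_{\varphi\varphi}-4U_\varphi=z^2U$, which is solved by modified Bessel functions:

$$
U=z^2\left[K_2(z)+\gamma I_2(z)\right],\qquad 
Y=\frac{2\lambda^2}{z}\,\frac{K_1(z)-\gamma I_1(z)}{K_2(z)+\gamma I_2(z)} .\tag{26}
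$$

A horizon at $z=z_h$ requires $\gamma=K_1(z_h)/I_1(z_h)$. At spatial infinity, $z\to0$, we have $U\to2$ and $Y\to\lambda^2$.

Equation (18) gives $d\ln|\varphi_x|/d\varphi=-2U_\varphi/U$. Normalizing $f\to1$ at infinity, we find $|\varphi_x|=4\lambda/U^2$. The identity $I_1K_2+I_2K_1=1/z$ gives $U(z_h)=z_h/I_1(z_h)$. At the horizon $\kappa=|a/\varphi_x|$ and $a=-\lambda^2$. The temperature and flux are therefore

$$
T_{\rm H}=\frac{\lambda}{2\pi}\left[\frac{z_h}{2I_1(z_h)}\right]^2,\qquad 
\text{flux}=\frac{N_f\lambda^2}{48\pi}\left[\frac{z_h}{2I_1(z_h)}\right]^4 .\tag{27}
$$

These expressions hold to all orders in $c_0$. For large BHs, $T_{\rm H}\simeq(\lambda/2\pi)(1-z_h^2/4)$. The temperature falls monotonically as the horizon value of $e^{-2\varphi}$ decreases, but it does not vanish at any finite $z_h$. Cooling was found at first order, for a different coupling, in Ref. [9].

Backreaction can also be accommodated in the uncorrected model, because the vanishing of (13) does not depend on the sign of $T_{\pm\pm}$. The evaporating solutions of Bose, Parker and Peleg [19] have the form (8). They therefore lift through (11) to exact solutions of (10) sourced by the corresponding radial fluxes. These fluxes model the $s$-wave only, and are not the full 4-D renormalized stress tensor.

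## V. Discussions

We have turned the correspondence between the Horndeski and CGHS actions into a correspondence between solutions. The angular equation excludes the Brans-Dicke-type theories used so far. Together with the inclusion of matter and the absence of ghost and gradient instabilities, it singles out the theory (10). In vacuum, the same equation can be solved for every 2-D Horndeski theory with non-degenerate horizons. Selecting Horndeski couplings by requiring compatible static equations has precedents [20]. Here the whole 2-D dynamics is prescribed and all its lifts are found.

The results have three limitations. First, our stability statement concerns the principal part of the perturbation equations of (10). We have not proved stability against long-wavelength modes, or the stability of the general lifts in Theorem 2. Second, Theorem 2 does not treat matter or degenerate horizons. Third, the lifted CGHS BHs are not asymptotically flat: in the frame (3), $\rho^2\simeq r/\lambda$ at large proper distance $r$. An application to primordial BHs would need an asymptotically flat family, to which Theorem 2 can be applied with $\rho=\phi$.

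## Appendix A: The angular equation

Consider the metric $\hat g_{AB}dx^Adx^B+e^{2\psi}d\Omega^2$, with $\psi(x^A)$ free. Since $SO(3)$ is compact, varying the reduced action with respect to $\hat g$, $\phi$ and $\psi$ gives all the 4-D equations [21]. The full reduced action appears in Ref. [8], but we need it only to first order in $\psi$. With $s=\nabla\psi\cdot\nabla\phi$, the 4-D scalars are, to this order,

$$
\begin{aligned}
&\Box^{(4)}\phi=e_1+2s,\qquad \Delta_2=e_2+4se_1,\qquad \Delta_3=6se_2,\\
&R=\mathcal R+2e^{-2\psi}-4\Box\psi,\qquad e^{2\psi}\mathcal G=4\mathcal R,\\
&G^{\mu\nu}\phi_{\mu\nu}=2N^{AB}\nabla_A\nabla_B\psi-e^{-2\psi}e_1-s\mathcal R .
\end{aligned}
$$

At $\psi=0$ the Lagrangian is $h_2-h_3e_1+h_4\mathcal R-2h_{4Y}e_2$, with

$$
h_2=G_2+2G_4,\qquad h_3=G_3+G_5,\qquad h_4=G_4+4\xi .\tag{A1}
$$

This is the general 2-D Horndeski Lagrangian [15]. Its metric equation is known [10,16] to be (5), with

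$$
\alpha=h_2+Y\partial_\phi(h_3-2h_{4\phi}),\qquad \beta=h_{4\phi}-Y\partial_Y(h_3-2h_{4\phi}).\tag{A2}
$$

Our $\beta$ has the opposite sign to that of [10,16]. Substituting (A1) gives (4). Where $\nabla\phi\ne0$, the scalar equation follows from (5) by the Bianchi identity.

We now vary $e^{2\psi}\mathcal L$ with respect to $\psi$ at $\psi=0$, and call the result $2\Theta$:

$$
\begin{aligned}
2\Theta={}&2\left[G_2-G_3e_1+G_4\mathcal R-2G_{4Y}e_2\right]+2\nabla_A(G_3\phi^A)-4\Box G_4+8\nabla_A(G_{4Y}e_1\phi^A)\\
&+2\nabla_A\nabla_B(G_5N^{AB})+\nabla_A\left[(G_5\mathcal R-2G_{5Y}e_2)\phi^A\right].
\end{aligned}
$$

In two dimensions,

$$
\nabla_BN^{AB}=-\tfrac12\mathcal R\phi^A,\qquad N^{AB}\nabla_BY=e_2\phi^A,\qquad N^{AB}\phi_{AB}=e_2,\qquad \phi^A\nabla_AY=2(Ye_1-n).
$$

By the first two identities, the second line of $2\Theta$ equals $2\nabla_A(G_{5\phi}N^{AB}\phi_B)$. The last two terms of the first line equal $-4\nabla_A(G_{4\phi}\phi^A)+8\nabla_A(G_{4Y}N^{AB}\phi_B)$. For $Q=4G_{4Y}+G_{5\phi}$ we have

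$$
\nabla_A(QN^{AB}\phi_B)=Q_\phi n+(Q+YQ_Y)e_2-\tfrac12YQ\mathcal R .
$$

Collecting terms and using $H=G_4-\frac12YQ$, we obtain

$$
\begin{aligned}
\Theta={}&H\mathcal R-2H_Ye_2+G_2+YG_{3\phi}-2YG_{4\phi\phi}\\
&-2\left(G_{4\phi}+2YG_{4\phi Y}-YG_{3Y}\right)e_1+\left(8G_{4\phi Y}+G_{5\phi\phi}-2G_{3Y}\right)n .
\end{aligned}
$$

With the definitions (4), this is Eq. (6).

## Appendix B: Ghost and gradient conditions

### 1. The effective metric

The metric equation of (12) contains the curvature only through

$$
-\tfrac14\delta^{\mu\alpha\beta\gamma}_{\nu\rho\sigma\kappa}R^{\rho\sigma}{}_{\alpha\beta}\,C^\kappa{}_\gamma,\qquad C^\mu{}_\nu=H\delta^\mu_\nu-4\nabla^\mu\nabla_\nu\xi .
$$

The tensor $C_{\mu\nu}$ is the effective metric of Ref. [22]. In the static orthonormal frame outside a BH, $C^\mu{}_\nu=H\,{\rm diag}(c_t,c_r,1,1)$. The numbers $2Hc_t$, $2Hc_r$ and $2H$ are the coefficients called $\mathcal G$, $\mathcal F$ and $\mathcal H$ in Ref. [17]. It is shown there that all three must be positive to avoid odd-parity ghost and gradient instabilities. Every $\Psi>0$ occurs outside some BH, so $H>0$ is necessary throughout.

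Let $y=(\Psi-\Psi_h)/H$, which is positive outside the horizon. From (8) and (9), $e_1=H/q$ and $Y=e_1Hy$. From (5) and (7), the eigenvalues of $\nabla^A\nabla_B\Psi$ are $e_1(\frac12+\tau y)$ in the time direction and $e_1(\frac12-\tau y)$ in the radial direction. Since $4\xi'=1-p$,

$$
c_t=1-\frac{1-p}{q}\left(\tfrac12+\tau y\right),\qquad 
c_r=1-\frac{1-p}{q}\left(\tfrac12-\tau y\right)+\frac{Hp'}{q}\,y .
$$

Using (14) and (15), these become

$$
c_t=\frac{w}{1+w}+\frac{wy}{1+w^2},\qquad 
c_r=\frac{w}{1+w}-\frac{wy}{1+w^2}\,\frac{w^2-2w-1}{w^2+2w-1}.\tag{B1}
$$

Three of the four cases fail:

- For $w\equiv0$, both coefficients vanish, so the graviton kinetic term is degenerate.
- For $-1<w<0$, we have $c_t<0$.
- For $0<w<\sqrt2-1$, Eq. (16) shows that $\Psi\to\infty$ corresponds to $w\to0$ and $H\to E_0$. There $y\to\infty$ and $c_r\simeq w(1-y)<0$.

Only $w>\sqrt2-1$ remains. For $w\ge w_0\ge1$ we have $p\ge\frac12$, so $\Psi=\int dH/p\le2H$. Thus $0\le y\le2$ outside every BH with $M\geq0$. Clearly $c_t>0$, and $c_r>0$ when $w^2-2w-1\le0$. Otherwise $2(1+w)<1+w^2$ and the last fraction in (B1) is less than one, so again $c_r>0$.

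### 2. All polarizations

Let $h_{\mu\nu}$ be the metric perturbation and write $\delta\Psi=H\chi$. With the coefficients frozen at a point of the exterior, the principal part of the linearized equations follows from

$$
L^{(2)}/H=L_C[h]+\chi\left(p\,\delta R+\xi'\,\delta\mathcal G\right)-2\tau(\partial\chi)^2 .\tag{B2}
$$

Here $L_C$ is the Fierz-Pauli Lagrangian $L_{\rm FP}$, written with the generalized delta above and one insertion of $C/H$. The term $\delta\mathcal G$ is the linearized Riemann tensor contracted with the background curvature, whose sectional curvatures are $1$ and $\mathcal R/2$.

Rescale the time and radial coordinates by $\sqrt{c_t}$ and $\sqrt{c_r}$, treating $h_{\mu\nu}$ as a tensor. Each term of $L_C$ then acquires the same overall coefficient, and $L_C=c_tc_rL_{\rm FP}$.

The Lagrangian (B2) is gauge invariant. For a spatial wave vector $\mathbf k\neq0$ we fix the gauge completely by

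$$
h_{00}=-2\Phi,\qquad h_{0i}=B_i,\qquad h_{ij}=-2\zeta\delta_{ij}+t_{ij},
$$

with $B$ transverse and $t$ transverse and traceless. Suppressing complex conjugates,

$$
L_{\rm FP}=\tfrac14(\dot t^2-k^2t^2)+\tfrac12k^2B^2-6\dot\zeta^2+2k^2\zeta^2-4k^2\Phi\zeta,\qquad 
\delta R=2k^2\Phi-4k^2\zeta-6\ddot\zeta .
$$

The linearized Riemann tensor contains $\Phi$ only as $k_ik_j\Phi$, and contains $B$ with at most one time derivative. After integration by parts, $\Phi$ is a multiplier that sets $\zeta\propto\chi$, and $B$ is eliminated algebraically. For the three remaining variables $Z=(t_{ij},\chi)$, the Lagrangian has the form

$$
\dot Z^\dagger\mathsf K\dot Z+k\,{\rm Re}\big(\dot Z^\dagger\mathsf MZ\big)-k^2Z^\dagger\mathsf UZ .\tag{B3}
$$

The matrices depend continuously on $\mathbf k/k$ and on the six numbers $(c_t,c_r,p,\tau,\xi',\xi'\mathcal R)$.

By (9), (14) and (15),

$$
\mathcal R=-\frac2q\left[\tau+(H\tau'-p\tau)y\right]=O(w),\qquad \xi'=\frac1{4(1+w^2)} .
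$$

Together with (B1), this shows that the six numbers equal $(1,1,1,-\frac12,0,0)+O(1/w)$, uniformly for $0\le y\le2$. At the limiting values, $\zeta=\chi/2$ and $B=0$, and (B3) becomes

$$
\tfrac14(\dot t^2-k^2t^2)+\tfrac12(\dot\chi^2-k^2\chi^2).
$$

The set of directions is compact. Hence there is a $w_*$, independent of the mass and position, such that $\mathsf K$ and $\mathsf U$ are positive definite for all $w\geq w_*$. The conserved energy $\dot Z^\dagger\mathsf K\dot Z+k^2Z^\dagger\mathsf UZ$ is then positive, so there are no ghosts and all frequencies are real. Choosing $w_0\ge w_*$ completes the proof of Theorem 1.
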